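\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title{Stress selection and the vanishing diffusion limit\\
for shear bands in the Johnson--Segalman model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady shear flows of a Johnson--Segalman fluid with stress diffusion and
viscosity ratio $0<\mu<1/8$. Without diffusion, a low and a high shear band can coexist
at every stress in an interval. Computations going back to the late 1990s indicate that
an arbitrarily small diffusion singles out one stress, but to our knowledge even the
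existence of the interface has not been proved. We show for every $\mu\in(0,1/8)$ that a
single stationary interface exists, and that only finitely many stresses admit one. The
selected stress is unique for $1/9\le\mu<1/8$ and for all small $\mu$, where it is
asymptotic to a constant times $\mu^{1/3}$. We also justify the vanishing diffusion
limit for steady banded flows in a channel.
\end{abstract}

\noindent\textbf{Key Words:} Johnson--Segalman model; shear banding; stress selection;
vanishing diffusion limit; internal layers.

\medskip
\noindent\textbf{AMS Subject Classification 2020:} 35Q35, 76A10, 34C37, 34E15.

\tableofcontents

\section{Introduction}

Some viscoelastic fluids, notably solutions of wormlike micelles, split under shear into
bands with very different shear rates. The bands coexist at a reproducible value of the
shear stress. The standard macroscopic description is the Johnson--Segalman model
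(\cite{JS}) with a stress diffusion term (\cite{EL,ORL}):
\begin{equation}\label{JS}
\begin{cases}
\mathrm{Re}\,(u_t+u\cdot\nabla u)+\nabla p-\mu\Delta u=\operatorname{div}\tau,\\
\tau_t+u\cdot\nabla\tau-\mathcal Q(\nabla u,\tau)+\tau=\ve\Delta\tau+2Du,\\
\operatorname{div}u=0.
\end{cases}
\end{equation}
Here $u$, $p$ and $\tau$ are the velocity, the pressure and the polymer stress, and
$\mathcal Q=\Omega\tau-\tau\Omega+\mathfrak a(Du\,\tau+\tau Du)$ with $|\mathfrak a|<1$,
where $Du$ and $\Omega$ are the symmetric and skew parts of $\nabla u$. The constant
$\mu>0$ is the ratio of solvent to polymer viscosity, and $\ve>0$ is small. Our aim is
to explain how the limit $\ve\to0$ fixes the stress at which two bands meet.

We first recall what is known. For $\ve=0$, discontinuous steady shear flows of
\eqref{JS} and of simplified models were analyzed by Nohel, Pego, and Tzavaras
(\cite{NPT}), Malkus, Nohel, and Plohr (\cite{MNP}), and Nohel and Pego (\cite{NP}).
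These flows form a continuum, and the stress at the discontinuity is not determined. For
$\ve>0$, Olmsted, Radulescu, and Lu (\cite{ORL}) found numerically that the interface
comes to rest at one particular stress. They pointed out that no rigorous proof of this
was available for the Johnson--Segalman model. Lu, Olmsted, and Ball (\cite{LOB})
identified the interface with a heteroclinic orbit, computed it, and argued that such an
orbit, if present, generically occurs at isolated stresses. Radulescu and Olmsted
(\cite{RO}) built matched asymptotic expansions on this orbit, and Wilson and Fielding
(\cite{WF}) studied two-dimensional instabilities of the banded flow. Scalar toy models
are treated in \cite{ROL}.

The obstacle is that the equation of the interface is a fourth order system with no
known first integral. Except in a narrow range of $\mu$, it also lacks the comparison
principle on which the classical theory of bistable fronts (\cite{VVV}) rests.

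Our starting point is the work of Wang and Wen (\cite{WW}) on the vanishing diffusion
limit for an Oldroyd-B fluid near a wall. In a layer of width $\sqrt\ve$, they integrate
the momentum balance and eliminate the velocity. What remains is a closed system for the
stresses, in which the solvent appears through a damping coefficient. They then justify
an expansion into outer profiles, layer profiles and a remainder. Their layer is weak
and its equations are linear. We apply this scheme to an internal layer of order one.

\subsection{Reformulation of the problem}

Consider steady flows $u=(u_1(y),0)$, $\tau=\tau(y)$ in the channel $0<y<1$, driven by a
moving wall and a constant pressure gradient, with $\partial_y\tau=0$ at the walls. Put
\[
g=\sqrt{1-\mathfrak a^2}\,\partial_yu_1,\qquad S=\sqrt{1-\mathfrak a^2}\,\tau_{12},\qquad
N=\tfrac12\big((1-\mathfrak a)\tau_{11}-(1+\mathfrak a)\tau_{22}\big).
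\]
The combination $(1-\mathfrak a)\tau_{11}+(1+\mathfrak a)\tau_{22}$ is annihilated by
$1-\ve\partial_y^2$, so it vanishes. Thus \eqref{JS} becomes
\begin{equation}\label{channel}
\begin{cases}
\ve\partial_y^2S=S-g(1-N),\qquad \ve\partial_y^2N=N-gS,\\
\sigma:=\mu g+S,\qquad \partial_y\sigma=-G,\qquad \int_0^1g\,dy=V,\\
\partial_yS=\partial_yN=0\quad\text{at }y=0,1,
\end{cases}
\end{equation}
where the constants $G$ and $V$ are given. We write $U=(S,N)$.

For $\ve=0$ one finds $U=(g,g^2)/(1+g^2)$ and $\sigma=\mu g+g/(1+g^2)$. If $0<\mu<1/8$,
this function of $g>0$ has a local maximum $\sigma_+$ and a local minimum $\sigma_-$. Its
increasing parts define the low branch $(g_L,U_L)(\sigma)$ for $0<\sigma<\sigma_+$ and the
high branch $(g_H,U_H)(\sigma)$ for $\sigma>\sigma_-$. A jump between them is possible at
any $\sigma\in(\sigma_-,\sigma_+)$.

In the stretched variable $z=(y-y_0)/\sqrt\ve$, the total stress is constant to leading
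order. The layer equation is therefore
\begin{equation}\label{layer}
S''=S-g(1-N),\qquad N''=N-gS,\qquad g=(\sigma-S)/\mu,\qquad z\in\R .
\end{equation}

\subsection{Notation}
\begin{itemize}
\item Primes denote derivatives, and $\|\cdot\|$ is the supremum norm.
\item $C_0^k$ is the space of $\R^2$-valued $C^k$ functions on $\R$ whose derivatives of
order $0,\dots,k$ vanish at $\pm\infty$.
\item $K=(1-\partial_z^2)^{-1}$ is convolution with $\frac12e^{-|z|}$.
\item $\chi$ is a smooth function with $0\le\chi\le1$, $\chi=0$ for $z\le-1$, and $\chi=1$
for $z\ge1$.
\item Constants $C,c>0$ do not depend on $\ve$.
\end{itemize}

\subsection{Main results}

The following definition describes a single interface, as opposed to a train of bands.
The word ``elementary'' is borrowed from \cite{LOB}.

\begin{definition}\label{def}
An \emph{elementary interface} at stress $\sigma>0$ is a bounded nonconstant solution of
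\eqref{layer} such that $g>0$ on $\R$, and $g'\le0$ wherever $\mu g<S$. We denote by
$\Sigma(\mu)$ the set of stresses which admit an elementary interface.
\end{definition}

Up to the reflection $z\mapsto-z$, this includes every bounded nonconstant profile whose
shear rate is positive and monotone. We cannot require monotonicity everywhere; see
Remark \ref{rem:osc}.

\begin{theorem}\label{thm:sel}
For every $\mu\in(0,1/8)$, the set $\Sigma(\mu)$ is a nonempty finite subset of
$(\sigma_-,\sigma_+)$. Each $\sigma\in\Sigma(\mu)$ admits exactly one elementary interface
up to translation. It tends to $U_H(\sigma)$ as $z\to-\infty$ and to $U_L(\sigma)$ as
$z\to+\infty$.
\end{theorem}

\begin{theorem}\label{thm:uni}
There is $\mu_0>0$ such that $\Sigma(\mu)$ consists of one point $\sigma_*(\mu)$ for all
$\mu\in(0,\mu_0]\cup[1/9,1/8)$. Moreover,
\[
\lim_{\mu\to0}\mu^{-1/3}\sigma_*(\mu)=\lambda^{-2/3}.
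\]
Here $\lambda=W'(+\infty)\in(0,\infty)$, and $(Q,W)(\xi)$ is the unique solution of
\begin{equation}\label{limit}
\begin{cases}
Q''=QW,\qquad W''=Q(1-Q),\\
Q\ge\frac12\ \text{for }\xi\le0,\qquad 0<Q\le\frac12\ \text{for }\xi\ge0,\\
(Q,W)(-\infty)=(1,0),\qquad Q(+\infty)=Q'(+\infty)=0.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lim}
Let $\mu\in(0,1/8)$.

\smallskip\noindent
{\rm(i)} There are $\sigma_*\in\Sigma(\mu)$, with interface $\Phi$, and an odd integer $n$
with the following property; in the ranges of Theorem \ref{thm:uni}, $n=1$. Let
$0\le G<\sigma_*$ and $y_*\in(0,1)$, and set
\[
\sigma^0(y)=\sigma_*-G(y-y_*),\qquad
V=\int_0^{y_*}g_H(\sigma^0)\,dy+\int_{y_*}^1g_L(\sigma^0)\,dy .
\]
For all small $\ve$ there are a solution $(U^\ve,\sigma^\ve)$ of \eqref{channel} and a
point $y_\ve$ such that $|y_\ve-y_*|+\|\sigma^\ve-\sigma^0\|\le C\ve^{1/(2n)}$ and
\begin{equation}\label{rate}
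\Big|U^\ve(y)-U_j(\sigma^0(y))
-\Big[\Phi\Big(\frac{y-y_\ve}{\sqrt\ve}\Big)-U_j(\sigma_*)\Big]\Big|\le C\ve^{1/(2n)},
\end{equation}
where $j=H$ for $y\le y_\ve$ and $j=L$ for $y\ge y_\ve$.

\smallskip\noindent
{\rm(ii)} Conversely, fix $G$ and consider solutions of \eqref{channel} along a sequence
$\ve\to0$. Assume that $g^\ve>0$, and that $\sqrt\ve\,\partial_yg^\ve\le o(1)$ uniformly on
$\{\mu g^\ve<S^\ve\}$. Suppose that $y_\ve\to y_0\in(0,1)$, that
$\sigma^\ve(y_\ve)\to\sigma_0>0$, and that $U^\ve(y_\ve)$ stays away from the constant
solutions of \eqref{layer} at stress $\sigma_0$. Then $\sigma_0\in\Sigma(\mu)$.
\end{theorem}

\begin{remark}
For $G=0$, part {\rm(i)} gives the stress plateau. For every wall velocity $V$ strictly
between $g_L(\sigma_*)$ and $g_H(\sigma_*)$, the stress tends to the same value $\sigma_*$,
and the band widths obey the lever rule.
\end{remark}

\begin{remark}\label{rem:osc}
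As $\mu\to0$ we have $\sigma_-\sim2\mu^{1/2}$ and $\sigma_+\to1/2$, so
$\sigma_-\ll\sigma_*\ll\sigma_+$. In this regime the matrix \eqref{Df} below has nonreal
eigenvalues at the high band. Hence $g$ oscillates infinitely often about $g_H$.
\end{remark}

\begin{remark}
For $\mu_0<\mu<1/9$ we prove that $\Sigma(\mu)$ is nonempty and finite, but not that it is
a single point. The constant $\mu_0$ is not explicit. We make no claim about dynamical
stability.
\end{remark}

\subsection*{Main ideas}

We take as unknowns the solvent's share of the stress, $q=\mu g/\sigma$, and
$w=1+(1-N)/\mu$. The latter is the analogue of the damping coefficient in \cite{WW}. The
difference of two solutions satisfies a linear system whose coupling changes sign at the
level $q=1/2$. Above this level, the solutions which decay towards the high band obey a
matrix Riccati equation that preserves the sign of each entry. Below it, a cone of
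growing solutions is invariant. Together these facts show that an interface is unique at
its stress and that its linearization has a one-dimensional kernel.

A convex Lyapunov function and a reflection argument then control the oscillating tail.
They make the set of interfaces compact and stable under perturbation, so we can continue
it from $\mu=1/8$ down to any $\mu>0$. The sign structure is akin to that of the cyclic
feedback systems of Mallet-Paret and Smith (\cite{MS}), and the reflection is in the
spirit of Peletier and Troy (\cite{PT}).

Section \ref{sec:lin} contains the linear lemmas. Section \ref{sec:layer} constructs the
layer and proves Theorem \ref{thm:sel}. Sections \ref{sec:uni} and \ref{sec:lim} prove the
other two theorems. A local computation near $\mu=1/8$ is left to Appendix \ref{app}.

\section{Some linear lemmas}\label{sec:lin}

Call a real $2\times2$ matrix $D_0$ \emph{admissible} if $\tr D_0\ge0$ and $\det D_0>0$.
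It then has the square root
\begin{equation}\label{sqrt}
\sqrt{D_0}=\big(D_0+\sqrt{\det D_0}\,I\big)\big(\tr D_0+2\sqrt{\det D_0}\big)^{-1/2},
\end{equation}
whose eigenvalues have positive real parts. So $Y''=D_0Y$ is hyperbolic, with unstable and
stable planes $Y'=\pm\sqrt{D_0}\,Y$, and has no nonzero bounded solution on $\R$. The next
lemma restates the roughness and Fredholm theorems for exponential dichotomies.

\begin{lemma}[\cite{Co,Pa}]\label{lem:dich}
Let $D(z)$ be a continuous $2\times2$ matrix function.

{\rm(i)} Suppose that $D_0$ is admissible and $\eta=\sup_{z\le0}|D(z)-D_0|$ is small. The
bounded solutions of $Y''=DY$ on $(-\infty,0]$ form a two-dimensional space, decay
exponentially, and satisfy $Y'=P(z)Y$ with $|P-\sqrt{D_0}|\le C\eta$. Every bounded $C^2$
function on this half-line obeys $\|Y\|\le C(|Y(0)|+\|Y''-DY\|)$. The same holds on
$[0,\infty)$ with $-\sqrt{D_0}$ in place of $\sqrt{D_0}$.

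{\rm(ii)} If $D(z)$ has admissible limits at $\pm\infty$, then
$\partial_z^2-D:C_0^2\to C_0^0$ is Fredholm of index zero.
\end{lemma}

We now consider the system
\begin{equation}\label{ab}
a''=\alpha a+\beta b,\qquad b''=\gamma b-\kappa a,
\end{equation}
with continuous coefficients, $\beta>0$, and a constant $\gamma\ge0$. We assume that there
is a function $\rho>0$ with $\rho''\le\alpha\rho$, and we put $J=\rho a'-\rho'a$. The
coefficient $\alpha$ may be negative.

\begin{lemma}\label{lem:ric}
Let $\kappa\ge0$ on $(-\infty,0]$. Suppose that, as $z\to-\infty$, $\rho'/\rho\to0$,
$\alpha$ has a nonnegative limit, and $\beta,\kappa$ have positive limits. Then the
solutions of \eqref{ab} which are bounded on $(-\infty,0]$ satisfy there
\[
a'=p_{11}a+p_{12}b,\qquad b'=p_{21}a+p_{22}b,
\]
where $p_{11}>\rho'/\rho$, $p_{12}>0$, $p_{21}<0$ and $p_{22}>0$.
\end{lemma}

\begin{proof}
Let the columns of $X$ be a basis of the bounded solutions. By Lemma \ref{lem:dich} and
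\eqref{sqrt}, $X$ is invertible near $-\infty$, and $P=X'X^{-1}$ has the stated signs there.
As long as $X$ is invertible, $P'+P^2$ equals the coefficient matrix of \eqref{ab}. With
$\tilde p=p_{11}-\rho'/\rho$, this reads
\begin{align*}
p_{12}'+(\tr P)p_{12}&=\beta, &
\tilde p'+(p_{11}+\rho'/\rho)\tilde p&=\alpha-\rho''/\rho-p_{12}p_{21},\\
p_{21}'+(\tr P)p_{21}&=-\kappa, &
p_{22}'+p_{22}^2&=\gamma-p_{12}p_{21}.
\end{align*}
The left column preserves $p_{12}>0>p_{21}$. The right column then preserves $\tilde p>0$
and $p_{22}>0$. Since $(\log|\det X|)'=\tr P>\rho'/\rho$, the function $|\det X|/\rho$
increases. Hence $X$ stays invertible up to $z=0$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $(a,b)$ solve \eqref{ab} on $[0,T)$, with $\kappa\le0$ there.

{\rm(i)} If $a,J,b,b'$ are nonnegative at $0$, they remain so, and $J$ is nondecreasing.

{\rm(ii)} Let $T=\infty$ and $J(+\infty)=0$. If $a(0)=0$ and $(a',b')(0)=b(0)(c_1,c_2)$ with
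$c_1,c_2>0$, then $a=b=0$.
\end{lemma}

\begin{proof}
We have $(a/\rho)'=J/\rho^2$ and $J'=(\alpha\rho-\rho'')a+\beta\rho b$. So $(a/\rho,J,b,b')$
solves a first order linear system with nonnegative coefficients, which gives (i). In
(ii), if $b(0)\ne0$ we may take $b(0)>0$. Then $J\ge J(0)>0$ by (i), a contradiction.
Hence all the Cauchy data vanish.
\end{proof}

\section{Construction of the layer profile}\label{sec:layer}

\subsection{The equations of the profile}

Set $q=\mu g/\sigma$ and $w=1+(1-N)/\mu$, so that $S=\sigma(1-q)$. Then \eqref{layer} becomes
\begin{equation}\label{qw}
q''=qw-1,\qquad w''=w-A+BF(q),
\end{equation}
where
\[
F(q)=q(1-q),\qquad A=1+1/\mu>9,\qquad B=\sigma^2/\mu^2 .
\]
We abbreviate \eqref{qw} as $\Psi''=f(\Psi)$ with $\Psi=(q,w)$. From now on an
\emph{interface} means an elementary one. It is a bounded nonconstant solution with $q>0$,
such that $q'\le0$ wherever $q<1/2$.

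The function $m=S^2+(1-N)^2$ satisfies $\frac12m''\ge m-(1-N)\ge m-\sqrt m$. By the maximum
principle,
\begin{equation}\label{bound}
S^2+(1-N)^2\le1
\end{equation}
for bounded solutions of \eqref{layer} and for solutions of \eqref{channel}. Note also that
$q\ge0$ implies $q>0$, because $q''=-1$ at a zero of $q$. Consequently, \emph{a bounded
nonconstant $C^2_{\rm loc}$ limit of interfaces is an interface}.

The equilibria of \eqref{qw} are given by $w=1/q$ and $\Gamma(q)=A$, where
$\Gamma(q)=1/q+BF(q)$. They lie in $0<q<1$, and they are the real roots of
$Bq^3-Bq^2+Aq-1$. There are three distinct ones, $q_L<q_M<q_H$, exactly when
$B\in(B_-,B_+)$, where $B_\pm=\sigma_\pm^2/\mu^2$. In that case
\begin{equation}\label{roots}
q_L+q_M+q_H=1,\qquad q_L^{-1}+q_M^{-1}+q_H^{-1}=A,\qquad q_Lq_Mq_H=B^{-1}.
\end{equation}
In particular $q_L<1/3<q_H$ and $q_M<1/2$. At an equilibrium,
\begin{equation}\label{Df}
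Df=\begin{pmatrix}w&q\\ B(1-2q)&1\end{pmatrix},\qquad \det Df=-q\Gamma'(q).
\end{equation}
Thus $Df$ is admissible on the low and high branches.

If $\Psi_1,\Psi_2$ solve \eqref{qw} with $q_1,q_2>0$, then $(a,b)=\Psi_2-\Psi_1$ solves
\eqref{ab} with
\begin{equation}\label{coef}
\alpha=w_1,\quad\beta=q_2,\quad\gamma=1,\quad\kappa=B(q_1+q_2-1),\quad\rho=q_1 .
\end{equation}
For $\Psi_1=\Psi_2=\Psi$, these are the coefficients of the linearized equation, which is
solved by $\Psi'$.

\subsection{Shape of the profile}

Suppose for the moment that $B>4(A-2)$, that is, $\Gamma(1/2)>A$. Since $\Gamma'<0$ on
$[1/2,\infty)$, there is exactly one equilibrium $(q_H,w_H)$ with $q_H>1/2$. Put
$d=q_H-1/2$, $x=q_H-q$ and $r=w-w_H$. Then
\begin{equation}\label{xr}
x''=w_Hx-qr,\qquad r''=r+\varphi(x),\qquad \varphi(x)=B(2d-x)x .
\end{equation}
The region $q\ge1/2$ is $x\le d$, and there $\varphi(x)$ has the sign of $x$. Define
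\[
k(x)=\frac{\varphi(x)}{q_H-x},\qquad
\mathcal E=\int_0^xk+\frac{r^2}2,\qquad
\mathcal F(x)=\int_0^x\varphi=B\Big(dx^2-\frac{x^3}3\Big).
\]

\begin{lemma}\label{lem:tail}
Let $B>4(A-2)$. Let $\Psi$ be a bounded nonconstant solution of \eqref{qw} with $q\ge1/2$
on $(-\infty,0]$. The following statements hold on this half-line.
\begin{enumerate}
\item[\rm(i)] $\mathcal E$ is convex and nondecreasing in $z$, and $(x,r)(-\infty)=0$.
\item[\rm(ii)] At a zero of $x'$, the numbers $x,r,r',-x''$ are nonzero and have the same
sign. At a zero of $r'$, the numbers $x',r''$ are nonzero and have the same sign. In
particular, the zeros of $x'$ and $r'$ alternate.
\item[\rm(iii)] Let $x'(z_a)=0$, and let $z_b>z_a$ be the next zero of $r'$. Then
$x(z_a)x(z_b)<0$ and $\mathcal F(x(z_a))<\mathcal F(x(z_b))$. Moreover, $\mathcal F(x)$
increases along the successive critical points of $x$.
\end{enumerate}
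\end{lemma}

\begin{proof}
(i) Since $k=B(1-q)-BF(q_H)/q$, we have $k'(x)=B(1-F(q_H)/q^2)\ge0$ for $q\ge1/2$. The cross
terms in \eqref{xr} cancel, and
\begin{equation}\label{convex}
\mathcal E''=k'(x)x'^2+r'^2+w_Hxk(x)+r^2\ge0 .
\end{equation}
A bounded convex function on $(-\infty,0]$ is nondecreasing. Any limit of translates
$\Psi(\cdot+z_j)$ with $z_j\to-\infty$ has constant $\mathcal E$. By \eqref{convex}, it has
$x=r=0$.

(ii) Apply Lemma \ref{lem:ric} with the coefficients \eqref{coef}, first to
$\Psi-(q_H,w_H)$, for which $\rho$ is constant, and then to $\Psi'$. We obtain
\[
x'=c_1x-c_2r,\quad r'=c_3x+c_4r,\qquad
x''=p_{11}x'-p_{12}r',\quad r''=|p_{21}|x'+p_{22}r',
\]
with positive functions $c_i$, $p_{12}$ and $|p_{21}|$. Neither $(x,r)$ nor $(x',r')$ can
vanish, since $\Psi$ is not constant. The sign rules follow.

(iii) Let $e$ be the sign of $x(z_a)$. By (ii), $er>0$, $er'>0$ and $ex'<0$ on $(z_a,z_b)$.
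From $x''/q=1/q-w$ we get
\begin{equation}\label{speed}
(x''/q)'=x'/q^2-r' .
\end{equation}
As $ex''(z_a)<0$, it follows that $ex''<0$. So $|x'|$ increases on $(z_a,z_b)$. Next,
\[
\int_{z_a}^{z_b}e\varphi(x)\,dz=-er'(z_a)-\int_{z_a}^{z_b}er\,dz<0 .
\]
Hence $x$ changes sign at some $z_c\in(z_a,z_b)$, and $e\varphi(x)(|x'|-|x'(z_c)|)\le0$ on
the whole interval. Therefore
\[
\mathcal F(x(z_a))-\mathcal F(x(z_b))=\int_{z_a}^{z_b}e\varphi(x)|x'|\,dz
\le|x'(z_c)|\int_{z_a}^{z_b}e\varphi(x)\,dz<0 .
\]
From $z_b$ to the next zero of $x'$, both $|x|$ and $\mathcal F(x)$ keep increasing.
\end{proof}

\begin{proposition}\label{prop:shape}
Let $\Psi$ be an interface for some $B>0$. Then $B\in(B_-,B_+)$,
$\Psi(-\infty)=(q_H,w_H)$, $\Psi(+\infty)=(q_L,w_L)$, and
\begin{equation}\label{mono}
q'<0<w'\qquad\text{wherever }q\le1/2 .
\end{equation}
If $q_H\le1/2$, then $q<1/2$ on $\R$. If $q_H>1/2$, then $q$ takes the value $1/2$ exactly
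once, and $|q-q_H|\le q_H-1/2$ wherever $q\ge1/2$. In both cases $q<3/2$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The case $q<1/2$ on $\R$.} This case is forced when $B\le4(A-2)$. Indeed,
$q$ is not constant, so $w=K(A-BF(q))>A-B/4\ge2$. Then $-q''+2q<1$, and $q<1/2$.

Whenever $q<1/2$ on $\R$, we have $w'=K(-B(1-2q)q')>0$. At a zero of the nonpositive
function $q'$ we would get $q'''=qw'>0$, which is impossible. This proves \eqref{mono}.

\textbf{Step 2. The remaining case.} Now $B>4(A-2)$. If $q\ge1/2$ on $\R$, then
$\mathcal E$ is bounded and convex on $\R$, and $\Psi$ is constant by \eqref{convex}. Since $q$
cannot increase while it is below $1/2$, we may thus translate so that $q\ge1/2$ on
$(-\infty,0]$ and $q<1/2$ on $(0,\infty)$. Note that $q'(\pm\infty)=0$.

We claim that $w'(0)>0$. Suppose instead that $r'(0)\le0$. We have $x(0)=d$ and
$x'(0)\ge0$, so Lemma \ref{lem:tail}(ii) gives $x'(0)>0$. Let $z_a<0$ be the last zero of $x'$
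before $0$, with $z_a=-\infty$ if there is none. On $(z_a,0]$, $r'$ can only cross zero
upwards, so $r'<0$ on $(z_a,0)$. By \eqref{speed}, $x''>0$ on $(z_a,0]$, that is,
\begin{equation}\label{concave}
w<1/q\qquad\text{on }(z_a,0].
\end{equation}
If $z_a$ is finite, then $q(z_a)=\max q$ by Lemma \ref{lem:tail}(iii).

We compare $\Psi_1(z)=\Psi(z)$ with $\Psi_2(z)=\Psi(-z)$ for $z\ge0$. Their difference has
$a(0)=b(0)=0$, $J(0)>0$ and $b'(0)\ge0$. Put $\omega=q_1+q_2$, so that $\kappa=B(\omega-1)$.
We have $\omega(0)=1$, $\omega'(0)=0$ and $\omega''(0)<0$. As long as $\omega\le1$, Lemma
\ref{lem:cone}(i) gives $a,b\ge0$. If also $z<|z_a|$, then \eqref{concave} yields
\[
w_1\le w_2<1/q_2\le1/q_1,
\]
so $\omega''<0$. By continuity, $\omega\le1$ for all $z\le|z_a|$. For $z\ge|z_a|$ we have
$\omega(z)\le q(|z_a|)+q(z_a)\le1$ as well. Thus $J\ge J(0)>0$ on $[0,\infty)$. This
contradicts $q'(\pm\infty)=0$ and proves the claim.

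On $(0,\infty)$ we have $(1-\partial_z^2)w'=-B(1-2q)q'\ge0$. Hence $w'>0$ there, and $q'<0$
as in Step 1. Also $q'(0)<0$, since otherwise Lemma \ref{lem:tail}(ii) would give $q''(0)>0$.

It remains to show that $|x|<d$ on $(-\infty,0)$. This is clear if $x'$ has no zero there.
Otherwise, let $z_a$ be its last zero. Then $x(z_a)<0$ and $r'(z_a)<0<r'(0)$. So the next
zero $z_b$ of $r'$ is negative, and $0<x(z_b)<d$. By Lemma \ref{lem:tail}(iii), at every
critical point of $x$ we have
\[
\mathcal F(x)<\mathcal F(x(z_b))<\mathcal F(d)<\mathcal F(-d).
\]
Hence $|x|<d$ at all critical points, and so on all of $(-\infty,0)$.

\textbf{Step 3. The end states.} By Steps 1 and 2, $\Psi$ tends to an equilibrium at each
end. Let $(q_E,w_E)$ be one of the two limits. We claim that, near this end,
\begin{equation}\label{side}
\frac{\Gamma(q)-A}{q-q_E}=\nu-\frac{w_E}q<0,\qquad\text{where }\nu=B(1-q-q_E).
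\end{equation}
If $q_E>1/2$, this holds because $\Gamma'(q_E)<0$. Otherwise \eqref{mono} applies near this
end. So $\bar x=|q-q_E|$ and $\bar r=|w-w_E|$ are positive there, and
\[
\bar x''=w_E\bar x-q\bar r,\qquad \bar r''=\bar r-\nu\bar x .
\]
The quotient in \eqref{side} has a fixed sign near the end. If the claim fails, then
$q\nu\ge w_E$ there. Let $\theta=1/(1+w_E)$ and $X=\bar x^\theta\bar r^{1-\theta}$. By
concavity of the weighted geometric mean,
\[
\frac{X''}X\le\theta\frac{\bar x''}{\bar x}+(1-\theta)\frac{\bar r''}{\bar r}
\le2(1-\theta)-2\sqrt{\theta(1-\theta)q\nu}\le0 .
\]
A positive concave function on a half-line cannot tend to zero at infinity. This proves
\eqref{side}.

Thus $\Gamma<A$ just above $q(+\infty)$, and $\Gamma>A$ just below $q(-\infty)$. There is then
a third equilibrium strictly between the two limits, which completes the proof.
\end{proof}

\subsection{Structure of the set of profiles}

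\begin{lemma}\label{lem:kernel}
For given $(A,B)$ there is at most one interface $\Psi$ up to translation. The bounded
solutions of $Y''=Df(\Psi)Y$ on $\R$ are the multiples of $\Psi'$.
\end{lemma}

\begin{proof}
Take two interfaces. If $q_H>1/2$, translate them so that $q_1(0)=q_2(0)=1/2$. If
$q_H\le1/2$, translate them so that $q_1(0)=q_2(0)$ is very close to $q_H$. Their difference
has $a(0)=0$ and $(a',b')(0)=b(0)(p_{12},p_{22})$ with $p_{12},p_{22}>0$. This follows from
Lemma \ref{lem:ric} in the first case, and from Lemma \ref{lem:dich} and \eqref{sqrt} in the
second. On $[0,\infty)$ we have $\kappa\le0$ and $J\to0$. Lemma \ref{lem:cone}(ii) shows that
the difference vanishes.

For the linearized equation, translate $\Psi$ in the same way. Since $q'(0)\ne0$, we can
subtract a multiple of $\Psi'$ to get $a(0)=0$. The same argument then applies.
\end{proof}

For $A>9$, $B\in(B_-,B_+)$ and $Y\in C_0^2$, write
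\[
\Psi=(1-\chi)(q_H,w_H)+\chi(q_L,w_L)+Y,\qquad
\mathcal G(Y,B,A)=\big(\Psi''-f(\Psi),\ q(0)-q_M\big)\in C_0^0\times\R .
\]
The map $\mathcal G$ is real analytic. By Lemma \ref{lem:dich}(ii), $\mathcal G(\cdot,\cdot,A)$
is Fredholm of index zero. Let $\mathcal S$ be the set of zeros of $\mathcal G$ for which $\Psi$
is an interface. By Proposition \ref{prop:shape}, each interface has exactly one translate in
$\mathcal S$.

\begin{lemma}\label{lem:compact}
If $9<A_0\le A_1<\infty$, then $\mathcal S\cap\{A_0\le A\le A_1\}$ is compact.
\end{lemma}

\begin{proof}
Take a sequence in this set with $(A_j,B_j)\to(A,B)$. Since $A>9$, \eqref{roots} shows that
the limiting roots satisfy $q_L<1/3<q_H$. Choose $q^\sharp\in(q_L,1/3)$ which is not a root,
and translate so that $q_j(0)=q^\sharp$. By \eqref{bound}, a subsequence converges in
$C^2_{\rm loc}$ to a nonconstant solution, hence to an interface. By Proposition
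\ref{prop:shape}, $B\in(B_-,B_+)$, and the limit joins $q_H$ to $q_L$.

We check that $q_j\to q$ uniformly. Near $+\infty$ this follows from monotonicity and the
convergence of the end states. Near $-\infty$, if $q_H>1/2$, it follows from Lemma
\ref{lem:tail}(i), because $\mathcal E_j(z)\le\mathcal E_j(-R)$ for $z\le-R$. If $q_H\le1/2$, we
use monotonicity on $\{q_j\le1/2\}$, and the bound $|q_j-q_{H,j}|\le q_{H,j}-1/2$ on the
complement.

Then $w_j=K(A_j-B_jF(q_j))$ also converges uniformly, and \eqref{qw} gives uniform convergence
of the first two derivatives. Finally, the points where $q_j=q_{M,j}$ converge, by
\eqref{mono}.
\end{proof}

\begin{lemma}\label{lem:open}
Every zero of $\mathcal G$ sufficiently close to a point of $\mathcal S$ belongs to $\mathcal S$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the given interface. The condition $q>0$ persists because $q\ge q_L$. Property
\eqref{mono} persists on bounded intervals. If $q_H>1/2$, then $q>1/2$ persists near $-\infty$.
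It remains to treat an end whose limit has $q_E\le1/2$.

There the matrix \eqref{Df} has eigenvalues $0<\nu_1\le1<w_E\le\nu_2$, with eigenvectors
$e_i=(-q_E,w_E-\nu_i)$. The direction of $\Psi'$ tends to that of $\pm e_1$ or $\pm e_2$. If
$q_E<1/2$, then $\nu_2>w_E$, and \eqref{mono} leaves only $e_1$. If $q_E=1/2$, then $\nu_2=2$,
while Step 1 above gives $w'\ge ce^{-|z|}$. This again leaves only $e_1$.

Fix a narrow cone about $e_1$, contained in $\{q'<0<w'\}$. By Lemma \ref{lem:dich}(i), nearby
zeros $\tilde\Psi$ of $\mathcal G$ satisfy
\[
\tilde\Psi''=\mp\big(\sqrt{Df(q_E,w_E)}+o(1)\big)\tilde\Psi'\qquad\text{for }\pm z\ge R,
\]
where $o(1)$ is uniformly small if $R$ is large and $\tilde\Psi$ is close to $\Psi$. Since
$\nu_1<\nu_2$, the cone is invariant as $|z|$ increases. By continuity, $\tilde\Psi'$ lies in it
at $|z|=R$. Hence $\tilde q'<0$ beyond that point.
\end{proof}

Fix $A$, and let $\Psi_*$ be an interface in $\mathcal S$ with parameter $B_*$. By Lemmas
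\ref{lem:dich} and \ref{lem:kernel}, the range of $\partial_z^2-Df(\Psi_*)$ is closed and has
codimension one. Choose $h\in C_c^\infty$ outside it. Since $q_*'(0)\neq0$, the implicit function
theorem gives analytic maps $B\mapsto\Psi_B$ and $B\mapsto\Theta(B)\in\R$ near $B_*$ with
\begin{equation}\label{LS}
\Psi_B''-f(\Psi_B)=\Theta(B)h,\qquad q_B(0)=q_M,\qquad \Psi_{B_*}=\Psi_*,\quad\Theta(B_*)=0 .
\end{equation}
These are the only nearby solutions of $\mathcal G\in\R h\times\{0\}$. By Lemma \ref{lem:open},
the nearby interfaces correspond exactly to the zeros of $\Theta$. We call $\Psi_*$ \emph{simple}
if $\Theta'(B_*)\ne0$. Otherwise $(a,b)=\partial_B\Psi_B|_{B=B_*}$ is a bounded solution of
\begin{equation}\label{dB}
a''=wa+qb,\qquad b''=b+B(1-2q)a+F(q).
\end{equation}

\begin{lemma}\label{lem:coop}
If $9<A\le10$, at most one value of $B$ admits an interface, and this interface is simple.
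\end{lemma}

\begin{proof}
If $q_H\ge1/2$, then \eqref{roots} gives $A>4/(1-q_H)+1/q_H\ge10$. So $q<1/2$ for all interfaces,
and we can use the sliding method of \cite{BN}. Since $\partial_B\Gamma>0$ and $\Gamma'<0$ at $q_L$
and $q_H$, both roots increase strictly with $B$.

Let $\Psi_1,\Psi_2$ be interfaces with $B_1<B_2$. The functions $\bar a=q_2(\cdot+t)-q_1$ and
$\bar b=w_1-w_2(\cdot+t)$ have positive limits at $\pm\infty$. By monotonicity, both are positive
for very negative $t$. This fails for large $t$, because $q_{L,2}<1/3<q_{H,1}$. So for some $t$
both are nonnegative and one has a zero. But, with $\Psi_2$ shifted,
\[
-\bar b''+\bar b=B_2F(q_2)-B_1F(q_1)>0,\qquad -\bar a''+w_2\bar a=q_1\bar b .
\]
The first relation excludes a zero of $\bar b$. The second then excludes a zero of $\bar a$.

If an interface is not simple, take $(a,b)$ from \eqref{dB} and put $\bar a=a-tq'$,
$\bar b=-b+tw'$. Again the limits at $\pm\infty$ are positive, and for some $t$ both functions are
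nonnegative and one has a zero. The equations $-\bar b''+\bar b=B(1-2q)\bar a+F(q)>0$ and
$-\bar a''+w\bar a=q\bar b$ give the same contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sel}}\label{sec:deg}

Fix $A>9$. The statements about the profile are in Proposition \ref{prop:shape} and Lemma
\ref{lem:kernel}. By Lemma \ref{lem:compact}, the set of values $B$ which admit an interface is a
compact subset of $(B_-,B_+)$. At an accumulation point of this set, the same lemma shows that the
zeros of the analytic function $\Theta$ accumulate, so $\Theta\equiv0$. Hence the accumulation points
form a set which is both open and compact. It is empty, and so $\Sigma(\mu)$ is finite.

For existence we use the degree modulo two of Smale \cite{Sm}. For a smooth proper Fredholm map of
index zero with no zeros on the boundary, the parity of the number of preimages of a small regular
value is well defined and invariant under homotopy.

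By Lemma \ref{lem:cusp} there is $A_0\in(9,\min\{A,10\})$ which admits an interface. Fredholm maps
are locally proper. So Lemmas \ref{lem:compact} and \ref{lem:open} give a neighborhood of the part of
$\mathcal S$ over $[A_0,A]$, on whose closure $\mathcal G$ is proper and has no other zeros. At $A_0$
there is exactly one zero, and it is nondegenerate by Lemma \ref{lem:coop}. The degree is therefore
one at $A_0$, and hence also at $A$. In particular, $\Sigma(\mu)\neq\emptyset$. \qed

\medskip
We record one more consequence. If $\Theta$ vanishes to even order at $B_*$, then $(th,0)$ has no
nearby preimage for small $t$ of one sign, so the local degree is zero. Therefore
\begin{equation}\label{odd}
\text{for every $A>9$, $\Theta$ vanishes to odd order at some interface.}
\end{equation}

\section{Proof of Theorem \ref{thm:uni}}\label{sec:uni}

The range $1/9\le\mu<1/8$ is covered by Lemma \ref{lem:coop}. We now let $A\to\infty$. Put
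$\ell=B^{-1/4}$, $z=\ell\xi$ and $\hat w=\ell^2w$. In the variable $\xi$, \eqref{qw} reads
\begin{equation}\label{scaled}
q''=q\hat w-\ell^2,\qquad \hat w''=\ell^2\hat w-A/B+F(q).
\end{equation}

\subsection{The limiting profile}

\begin{lemma}\label{lem:limit}
Problem \eqref{limit} has exactly one solution, and $\lambda=W'(+\infty)\in(0,\infty)$. Along any
sequence of interfaces with $A\to\infty$, we have $q_H\to1$ and $\ell^3A\to\lambda$. If they are
normalized by $q(0)=1/2$, then $(q,\hat w)\to(Q,W)$ uniformly on $(-\infty,R]$ for every $R$. There is
also $\Xi>0$ such that, for large $A$,
\begin{equation}\label{far}
\hat w\ge5,\qquad q\le E:=e^{-(\xi-\Xi)}+\ell^2\qquad\text{for }\xi\ge\Xi .
\end{equation}
\end{lemma}

\begin{proof}
The difference of two solutions of \eqref{limit} solves \eqref{ab} with $\alpha=W_1$, $\beta=Q_2$,
$\gamma=0$, $\kappa=Q_1+Q_2-1$ and $\rho=Q_1$, and it has $a(0)=0$. It vanishes by Lemmas \ref{lem:ric}
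and \ref{lem:cone}(ii). So it is enough to prove the remaining assertions along a subsequence.
Existence for \eqref{limit} will then follow from Theorem \ref{thm:sel}.

\textbf{Step 1. Local compactness.} We have $A=\Gamma(q_H)\le3+B/4$ and $q_L\le3/A$. Thus $\ell\to0$,
$q_L\to0$, and we may assume $A/B\to\vartheta\ge0$. Choose $q^\sharp\in(0,1/3)$ with
$F(q^\sharp)\ne\vartheta$, and translate so that $q(0)=q^\sharp$. Recall that $0<q<3/2$.

Suppose that $M=|\hat w(0)|+|\hat w'(0)|\to\infty$. By \eqref{scaled}, a subsequence of $\hat w/M$
converges locally uniformly to a nonzero affine function. If this function is negative somewhere,
Sturm's comparison theorem contradicts $q>0$ and $q''\le\hat wq$. So it is a positive constant. But the
first equation in \eqref{scaled} shows that $\int q\hat w\,\eta\,d\xi$ is bounded for each
$\eta\in C_c^\infty$. Since $q\ge q^\sharp$ for $\xi\le0$, this is a contradiction. Hence we may pass to a
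$C^2_{\rm loc}$ limit, which satisfies
\[
Q''=QW,\qquad W''=F(Q)-\vartheta,\qquad Q>0,
\]
with $Q'\le0\le W'$ on $[0,\infty)$.

\textbf{Step 2. Identification of the limit.} If $W\le0$ on $[0,\infty)$, then $Q$ is concave, positive
and nonincreasing there, hence constant. This forces $W=0$ and $F(q^\sharp)=\vartheta$, which we
excluded. So $W\ge c>0$ for large $\xi$, and $Q,Q'$ decay exponentially. Now $W''\to-\vartheta$ and
$W'\ge0$ give $\vartheta=0$. Hence $W''>0$ on $[0,\infty)$, and $\lambda=W'(+\infty)\in(0,\infty)$. Since
$F(q_H)\le A/B$ and $q_H>1/3$, we also get $q_H\to1$.

The points where $q=1/2$ remain bounded in $\xi$. Otherwise, along a subsequence, we would get
$W'\ge0$ and $W''\ge F(q^\sharp)>0$ on all of $(-\infty,0]$, which is impossible. We move the origin to
these points. On $(-\infty,0]$, the nondecreasing functions $\mathcal E/B$ converge locally to
$\mathcal E_\infty=\frac12((1-Q)^2+W^2)$, and $\mathcal E_\infty''=Q'^2+W'^2$. As in Lemma
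\ref{lem:tail}(i), every limit of translates of $(Q,W)$ towards $-\infty$ is constant, and so equals
$(1,0)$. Thus $(Q,W)$ solves \eqref{limit}. The monotonicity of $\mathcal E$ makes the convergence uniform
on $(-\infty,0]$.

\textbf{Step 3. Matching with the low band.} Fix $\Xi>0$ with $W(\Xi)>5$. For large $A$, \eqref{mono}
gives $\hat w\ge5$ on $[\Xi,\infty)$. There $-E''+\hat wE\ge4E\ge\ell^2$, and \eqref{far} follows from the
maximum principle. Multiply the second equation of \eqref{scaled} by $e^{-\ell\xi}$ and integrate over
$(0,\infty)$. This yields
\[
\ell^3A=\hat w'(0)+\ell\hat w(0)+\int_0^\infty F(q)e^{-\ell\xi}\,d\xi .
\]
By \eqref{far}, the part of the integral beyond $R\ge\Xi$ is at most $e^{\Xi-R}+\ell$. So the right-hand
side tends to $W'(0)+\int_0^\infty F(Q)\,d\xi=\lambda$.
\end{proof}

Since $\sigma=\mu\ell^{-2}$ and $\mu A\to1$, we conclude that $\mu^{-1/3}\sigma\to\lambda^{-2/3}$, uniformly
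for $\sigma\in\Sigma(\mu)$.

\subsection{Uniqueness and simplicity}

Suppose that, along a sequence $A\to\infty$, there are either two interfaces with $B_1\ne B_2$, or one
interface which is not simple. In the first case $B_2/B_1\to1$ by Lemma \ref{lem:limit}. Normalize both
interfaces by $q_i(0)=1/2$, and scale both with $\ell=B_1^{-1/4}$. They converge to $(Q,W)$ and, by the same
argument as above, satisfy \eqref{far}. Their difference is a bounded solution of
\begin{equation}\label{diff}
a''=\hat w_1a+q_2b,\qquad b''=\ell^2b+(1-q_1-q_2)a+\delta F(q_2),\qquad a(0)=0,
\end{equation}
with $\delta=B_2/B_1-1\ne0$. In the second case we rescale \eqref{dB} and subtract a multiple of $\Psi'$.
This gives \eqref{diff} with $\Psi_1=\Psi_2$ and $\delta\ne0$. In both cases we multiply $(a,b,\delta)$ by a
constant so that $\|a\|+\|b\|+|\delta|=1$.

Let $b_*=\sup_{\xi\ge\Xi}|b|$. On $[\Xi,\infty)$, the barrier $E$ gives
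\[
|a|\le\big(|a(\Xi)|+\tfrac14b_*\big)E,\qquad\text{and hence}\qquad
|b''-\ell^2b|\le\big(|a(\Xi)|+\tfrac14b_*+|\delta|\big)E .
\]
The function $2-e^{-(\xi-\Xi)}$ lies in $[1,2]$, and its image under $\ell^2-\partial_\xi^2$ is at least $E$.
Therefore $b_*\le|b(\Xi)|+2(|a(\Xi)|+\frac14b_*+|\delta|)$, and
\[
\sup_{\xi\ge\Xi}(|a|+|b|)\le C\big(|a(\Xi)|+|b(\Xi)|+|\delta|\big).
\]
On $(-\infty,-R]$ with $R$ large, the coefficient matrix of \eqref{diff} is uniformly close to the admissible
matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Lemma \ref{lem:dich}(i) gives the analogous
estimate there. So a subsequence converges locally to a \emph{nonzero} triple $(a,b,\delta)$, with $a,b$ bounded
on $\R$ and
\[
a''=Wa+Qb,\qquad b''=(1-2Q)a+\delta F(Q),\qquad a(0)=0 .
\]

Differentiating the scaling $(Q(t\xi),t^2W(t\xi))$ at $t=1$ shows that $\frac\delta4(\xi Q',\xi W'+2W)$ solves
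the same problem. The difference of the two solutions solves the homogeneous system, is bounded on
$(-\infty,0]$, and has first component zero at the origin. At $+\infty$ it grows at most polynomially, together
with its derivative, so $J\to0$ with $\rho=Q$. By Lemmas \ref{lem:ric} and \ref{lem:cone}(ii), it vanishes. Thus
\[
b=\tfrac\delta4(\xi W'+2W),\qquad b/\xi\to\tfrac34\delta\lambda\quad\text{as }\xi\to+\infty .
\]
Since $b$ is bounded, $\delta=0$, and then $a=b=0$. This is a contradiction. Hence, for large $A$, the interface
is unique and simple. \qed

\section{Proof of Theorem \ref{thm:lim}}\label{sec:lim}

\subsection{An approximate solution}

Write the differential equations in \eqref{channel} as $\ve\partial_y^2U=\mathbf f(U,\sigma(y))$, with
$g=(\sigma-S)/\mu$. The matrix $D_U\mathbf f$ is similar to $Df$, so it is admissible on both branches. Let
$\sigma_*$ be the stress of an interface given by \eqref{odd}, and let $n$ be the order of the zero. In the ranges
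of Theorem \ref{thm:uni} the interface is simple, so $n=1$. In the variables $(S,N)$, with the stress $s$ as
parameter, \eqref{LS} becomes
\[
\Phi_s''-\mathbf f(\Phi_s,s)=\Theta(s)h_s,\qquad \Phi_{\sigma_*}=\Phi .
\]
Here $h_s$ has fixed compact support. Both $h_s$ and $\Phi_s$ depend smoothly on $s$, and $\Phi_s$ converges
exponentially to $U_H(s)$ and $U_L(s)$, uniformly for $s$ near $\sigma_*$.

For $(s,\zeta)$ near $(\sigma_*,y_*)$, put $\sigma(y)=s-G(y-\zeta)>0$ and $z=(y-\zeta)/\sqrt\ve$. Define
\begin{align*}
U^a={}&\Phi_s(z)+(1-\chi(z))\big[U_H(\sigma(y))-U_H(s)\big]+\chi(z)\big[U_L(\sigma(y))-U_L(s)\big]\\
&+\sqrt\ve\Big[c_0\,\eta\Big(\frac y{\sqrt\ve}\Big)+c_1\,\eta\Big(\frac{1-y}{\sqrt\ve}\Big)\Big],
\end{align*}
where $\eta\in C_c^\infty(\R)$ and $\eta'(0)=1$. The bounded vectors $c_0,c_1$ are chosen so that $\partial_yU^a=0$
at both walls. As in \cite{WW}, the wall layers have amplitude $\sqrt\ve$. We claim that
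\begin{equation}\label{res}
\|\partial_z^2U^a-\mathbf f(U^a,\sigma)-\Theta(s)h_s\|\le C\sqrt\ve .
\end{equation}
The wall terms, and the second $z$-derivatives of the two cut-off terms, contribute $O(\sqrt\ve)$. For $|z|\le1$ the
claim then follows from $|\sigma-s|\le G\sqrt\ve$. For $z\ge1$, put $Y=\Phi_s-U_L(s)$. Since
$\mathbf f(U_L(\sigma),\sigma)\equiv0$,
\[
|\mathbf f(U_L(\sigma)+Y,\sigma)-\mathbf f(U_L(s)+Y,s)|\le C|Y||\sigma-s|\le C\sqrt\ve\,|z|e^{-c|z|}.
\]
The region $z\le-1$ is treated in the same way.

\subsection{The error system}

For $R=(R_1,R_2)\in C^2[0,1]$ with Neumann conditions and $\theta\in\R$, let
\[
\mathcal L(R,\theta)=\big(\partial_z^2R-D_U\mathbf f(U^a,\sigma)R-\theta h_s,\ R_1|_{z=0}\big).
\]

\begin{lemma}\label{lem:inv}
If $\ve+|s-\sigma_*|+|\zeta-y_*|$ is small, then $\mathcal L$ is invertible and
$\|R\|+|\theta|\le C\|\mathcal L(R,\theta)\|$.
\end{lemma}

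\begin{proof}
The operator has index zero, so it suffices to prove the estimate. If it fails, there are sequences with
$(\ve,s,\zeta)\to(0,\sigma_*,y_*)$, $\|R\|+|\theta|=1$ and $\mathcal L(R,\theta)\to0$. In the variable $z$, a subsequence
converges locally to a bounded solution of
\[
R''-D_U\mathbf f(\Phi,\sigma_*)R=\theta h_{\sigma_*},\qquad R_1(0)=0 .
\]
It lies in $C_0^2$ by Lemma \ref{lem:dich}. The choice of $h$ gives $\theta=0$. Lemma \ref{lem:kernel} and $q'(0)\ne0$
then give $R=0$.

Hence the maxima of $|R|$ along the sequence tend to one, and are attained at points with $|z|\to\infty$. Recentering
at these points, we obtain a nonzero bounded solution of $R''=D_0R$ with $D_0$ admissible. It is defined on $\R$, or on a
half-line with a Neumann condition, in which case we extend it evenly. No such solution exists.
\end{proof}

The map $\mathbf f$ is quadratic in $U$. By \eqref{res}, Lemma \ref{lem:inv} and the contraction principle, there are $R$
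and $\theta$, continuous in $(s,\zeta)$, such that $\|R\|+|\theta|\le C\sqrt\ve$ and $U=U^a+R$ solves
\[
\ve\partial_y^2U-\mathbf f(U,\sigma)=\big(\Theta(s)+\theta\big)h_s
\]
with Neumann conditions.

\subsection{Conclusion}

The solution just found has $\int_0^1g\,dy=\mathcal V(s,\zeta)+O(\sqrt\ve)$, where
\[
\mathcal V(s,\zeta)=\int_0^\zeta g_H(\sigma)\,dy+\int_\zeta^1g_L(\sigma)\,dy,\qquad
\partial_\zeta\mathcal V=g_H(\sigma(0))-g_L(\sigma(1))>0 .
\]
It solves \eqref{channel} if the two continuous functions $\Theta(s)+\theta$ and $\int_0^1g\,dy-V$ of $(s,\zeta)$ vanish.
Consider the rectangle
\[
|s-\sigma_*|\le C_1\ve^{1/(2n)},\qquad|\zeta-y_*|\le C_2\ve^{1/(2n)} .
\]
Since $n$ is odd, the first function has opposite signs on the two $s$-edges if $C_1$ is large. Since
$V=\mathcal V(\sigma_*,y_*)$, the second has opposite signs on the two $\zeta$-edges if $C_2$ is then taken large. The
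Poincar\'e--Miranda theorem gives a common zero. We set $y_\ve=\zeta$. Replacing $s$ by $\sigma_*$ and $\sigma$ by
$\sigma^0$ in $U^a$ yields \eqref{rate}. This proves (i).

For (ii), use the variable $z=(y-y_\ve)/\sqrt\ve$. By \eqref{bound}, a subsequence converges in $C^2_{\rm loc}(\R)$ to a
bounded solution of \eqref{layer} at stress $\sigma_0$. It is not constant, by the hypothesis on $U^\ve(y_\ve)$. It has
$g\ge0$, hence $g>0$, and $g'\le0$ wherever $\mu g<S$. So it is an elementary interface, and
$\sigma_0\in\Sigma(\mu)$. \qed

\appendix
\section{Interfaces near the critical viscosity ratio}\label{app}

\begin{lemma}\label{lem:cusp}
There are interfaces with $A>9$ arbitrarily close to $9$.
\end{lemma}

\begin{proof}
At $(A,B)=(9,27)$ the only equilibrium is $(1/3,3)$, where $Df$ has eigenvalues $0$ and $4$. We use the center manifold
theorem for reversible systems with parameters (\cite[Chapter 2]{HI}). For nearby parameters it gives a locally invariant
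surface, of any prescribed finite smoothness, with coordinates $(q,q')$. On this surface $q''=H(q,q';A,B)$, where $H$ is
even in $q'$, and $H=H_q=0$ at the base point.

Eliminating $w=(1+q'')/q$ from \eqref{qw} gives
\[
\Gamma(q)-A=(1/q)''-q''/q+(q''/q)'' .
\]
On the surface, at points with $q'=0$, this becomes
\[
\Gamma(q)-A=-H\Big[\frac{1+H}{q^2}+\frac{1-H_q-H_{q'q'}H}q\Big].
\]
The bracket equals $12$ at the base point.

For small $\epsilon>0$ and small $t$, define $(A,B)$ through \eqref{roots} by
\[
(q_L,q_M,q_H)=(\tfrac13,\tfrac13,\tfrac13)+\epsilon(-1-t,\ 2t,\ 1-t).
\]
Then $A>9$ and $\Gamma(q)-A=-Bq^{-1}(q-q_L)(q-q_M)(q-q_H)$. Also $H(q,q')=H(q,0)+O(q'^2)$. With
$q=\frac13+\epsilon X(\epsilon z)$, the reduced equation is therefore
\[
X''=\tfrac{27}4(X+1+t)(X-2t)(X-1+t)+O(\epsilon),
\]
where the error is small in $C^1$ on bounded sets of $(X,X')$.

Consider the separatrix leaving the saddle $X=1-t$ and the one entering the saddle $X=-1-t$, both in $\{X'<0\}$. They cross
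$\{X=0\}$ transversally. For $\epsilon=0$, the difference of their values of $X'^2$ there is a nonzero multiple of the
integral of the cubic between the saddles. This integral changes sign with $t$. By continuity, for each small $\epsilon$ the
two separatrices meet for some small $t$. The resulting orbit has $q>0$ and $q'<0$, so it is an interface.
\end{proof}

\end{document}
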